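# Isomorphisms of quotients of FDD-algebras: a short proof and a correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ghasemi's theorem asserts that, given a measurable cardinal, there is a forcing extension in which isomorphisms between reduced products of matrix algebras over Borel ideals have continuous liftings. For analytic P-ideals it asserts that they lift to \*-homomorphisms. We give a short proof of the first assertion, in the sense used in the original proof, without large cardinals. The second assertion is false as stated, and we give a ZFC counterexample. We prove it when one of the two ideals is nonpathological.

## 1. Results

Let $A=\prod_n M_{k(n)}(\mathbb C)$ and $B=\prod_n M_{l(n)}(\mathbb C)$ be algebras of bounded sequences. These are the FDD-algebras of [G]. We give them the product topology, which on bounded sets is the strong operator topology. As in [G, §§4–5], ideals on $\mathbb N$ contain the finite sets; see the remark ending §2.

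For an ideal $I$ put $A_I=\{a:\lim_{n\to I}\|a_n\|=0\}$. We write $[a]$ for the class of $a$ in the relevant quotient, $a\sim a'$ for $[a]=[a']$, and $p_M$ for the central projection supported on $M\subseteq\mathbb N$. A *lifting*, or representation, of $\Phi:A/A_I\to B/B_J$ is a map $f$ with $[f(a)]=\Phi[a]$.

Theorem 2.2 of [G] states that, given a measurable cardinal, some forcing extension satisfies the following for all Borel $I,J$.

* **(1), (2)** Every automorphism, respectively isomorphism, of such quotients has a continuous lifting.
* **(3), (4)** If $I,J$ are analytic P-ideals, it has a lifting that is a \*-homomorphism.

The word "continuous" needs care. A *skeleton* of $A$ is a product $F=\prod F_n$, where $F_n$ is a finite $2^{-n}$-dense subset of the unit ball of $M_{k(n)}$. It contains a representative of every contraction in the quotient. In [G], the passage from measurable to continuous liftings is made on a skeleton (see the proof of Lemma 4.5 there). We prove (1) and (2) in this sense.

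**Theorem A.** Every model of ZFC has a forcing extension in which, for all $A,B$ and all Borel ideals $I,J$, every isomorphism $A/A_I\to B/B_J$ has a Borel lifting $A\to B$. The lifting can be chosen continuous on any prescribed skeleton.

**Theorem B (ZFC).** Let $I,J$ be Borel ideals, one of which is a nonpathological analytic P-ideal or, more generally, has the Fubini property (§3). Every isomorphism $A/A_I\to B/B_J$ with a Borel lifting lifts to a \*-homomorphism that is continuous on the whole unit ball.

**Theorem C (ZFC).** For $A=\ell_\infty$ there are an analytic P-ideal $I$ and an automorphism of $A/A_I$ that has no \*-homomorphism lifting and no lifting continuous on the whole unit ball.

Thus **the theorem of [G] cannot be proved as printed**. Clauses (3) and (4) fail in every model, already for the partition $E_n=\{n\}$. So do (1) and (2) if continuity is required on the whole ball. The faulty step for (3) and (4) is in [G, Lemma 4.5], where $\Psi(ab)-\Psi(a)\Psi(b)$ is said to be compact although it is only known to vanish along the ideal.

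### Previous work and what is new

Shelah [S, Ch. IV] proved that consistently all automorphisms of $\mathcal P(\mathbb N)/\mathrm{Fin}$ are trivial. Farah and Shelah [FS] obtained continuous liftings for isomorphisms between all Borel quotients of $\mathcal P(\mathbb N)$, using a measurable cardinal. Ghasemi [G] extended their argument to matrix algebras and replaced their creature forcing by a Silver forcing.

These are the only proofs I know that treat all Borel ideals. The recent simplified proofs from forcing axioms treat $\mathrm{Fin}$ [DFV, DV] or, for Boolean algebras, a class of $F_{\sigma\delta}$ ideals [F2].

Our proof of Theorem A keeps the local-then-global plan of [FS, G]. It replaces their analysis of the iteration by one lemma (Lemma 2), in the spirit of Shelah's omitting-types theorem for oracle forcing. That lemma gives Borel definitions directly. We therefore need no measurable cardinal, Martin's Axiom, random forcing, theory of definable iterations, or $\Delta^1_2$ and $\Pi^1_2$ estimates.

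The Boolean version of Theorem B is due to Farah [F1] and Kanovei–Reeken [KR]. We average over the unitary group, using neither stabilizers nor a quoted stability theorem.

Farah [F1] found Boolean *homomorphisms* with continuous liftings but no homomorphism liftings. That no such *isomorphism* exists is conjecture (RC2) of [FS, §1], which to my knowledge was open. The proof of Theorem C refutes it. That proof, in §4, is independent of §§2–3.

## 2. Proof of Theorem A

### 2.1. Standard tools

Write $\forall^*$ for "for comeager many". From [Ke] we use the Kuratowski–Ulam theorem, the fact that $\forall^*$ preserves Borelness, and the Jankov–von Neumann theorem that analytic relations have Baire-measurable uniformizations. We also use the following [BJ, 2.2.4 and 4.1.2].

* **(M1)** If $C$ is comeager in a product of finite sets, there are a point $s$ and a partition of $\mathbb N$ into finite intervals such that $C$ contains every point agreeing with $s$ on infinitely many of the intervals.
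* **(M2)** For every proper Borel ideal there is a partition of $\mathbb N$ into finite intervals such that no union of infinitely many of them is in the ideal.

A forcing $\mathbb P$ is *strongly proper*, in Shelah's sense, if the following holds for large $\theta$. Let $N\prec H_\theta$ be countable with $\mathbb P\in N$. Let $p\in\mathbb P\cap N$, and let $D_n$ ($n\in\omega$) be dense subsets of $\mathbb P\cap N$, not necessarily in $N$. Then some $q\le p$ forces the generic filter to meet every $D_n$.

Countable support iterations of strongly proper forcings are strongly proper [S, Ch. IX, §2]. See also [CZ, §6], where the property is called $\sigma$-properness. Otherwise we use only the basic facts about proper iterations in [S, Go].

### 2.2. The two forcings

Given $g:\omega\to\omega\setminus\{0\}$, the Silver forcing $\mathbb S_g$ consists of the partial functions $p$ on $\omega$ with coinfinite domain and $p(j)<g(j)$. Places outside the domain are *free*, and $[p]$ is the compact set of total extensions of $p$.

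We view Cohen forcing as the nonempty basic open subsets $p=[p]$ of a perfect Polish space. The choice of space does not affect the forcing.

**Lemma 1.** Let $\mathbb Q$ be Cohen or Silver forcing, with generic point $\dot x$.

(a) $\mathbb Q$ is strongly proper.

(b) Given a name for a real, densely many conditions force it to be the image of $\dot x$ under a ground-model Borel map.

(c) If $E$ is Borel and $p\Vdash\dot x\in E$, then $E$ is comeager in $[p]$.

*Proof.* For Cohen forcing, (a) holds because the poset is countable, and (b), (c) are classical.

For Silver forcing, let $R\subseteq\mathbb S_g$ be closed under adding, deleting or altering finitely many values. Let $p\in R$, and let $D_n\subseteq R$ be dense in $R$ below $p$.

Starting with $p_0=p$, obtain $p_{n+1}\in R$ from $p_n$ as follows. Run through the finitely many fillings $s$ of the first $n$ free places. For each one, extend the current condition off those places so that its union with $s$ lies in $D_n$. Then $q=\bigcup p_n$ is a condition, and every filling of its first $n$ free places gives an extension of a member of $D_n$.

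For (a), take $R=\mathbb S_g\cap N$. For (b), take $R=\mathbb S_g$ and let $D_n$ consist of the conditions deciding the $n$-th digit.

If (c) fails, then after a finite extension of $p$ there are dense open sets $O_n\subseteq[p]$ with $E\cap\bigcap O_n=\emptyset$. Let $R$ consist of the finite changes of $p$, and put $D_n=\{r\in R:[r]\subseteq O_n\}$. Then $[q]\cap E=\emptyset$, so $q\Vdash\dot x\notin E$, a contradiction. ∎

Borel sets are reinterpreted in extensions through their codes.

**Lemma 2.** Let $x\in X$ be generic over $V$ for $\mathbb Q$ as in Lemma 1, and let $W$ be a strongly proper extension of $V[x]$. In $V$, let $Y$ be a compact metric space and $\mathcal E$ any family of Borel subsets of $X\times Y$. Suppose that in $W$ some $y\in Y$ satisfies $(x,y)\in E$ for all $E\in\mathcal E$.

Then in $V$ there are $q\in\mathbb Q$ and a Borel map $h:[q]\times\omega^\omega\to Y$ such that, for all $E\in\mathcal E$ and $r\le q$,
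$$\forall^*(z,c)\in[r]\times\omega^\omega\qquad (z,h(z,c))\in E.$$

*Proof.* Pulling back along a continuous surjection, assume $Y=2^\omega$. Work in $V[x]$, and let $\mathbb P$ be the forcing leading to $W$. Some $p\in\mathbb P$ forces that $\dot y$ lies in every section $E_x$. Take a countable $N\prec H_\theta$ containing $\mathbb P,p,\dot y$.

Choose conditions $p_s$ for $s\in\omega^{<\omega}$ so that $p_\emptyset=p$ and the $p_{s^\frown i}$ enumerate the extensions of $p_s$ in $N$ that decide $\dot y(|s|)$. Let $h_x(c)(n)$ be the value of $\dot y(n)$ decided by $p_{c\restriction(n+1)}$.

We claim that $h_x^{-1}(E_x)$ is comeager for every $E\in\mathcal E$. Otherwise it misses a set $[s]\cap\bigcap O_n$, with each $O_n$ dense open. This disjointness persists in forcing extensions. For all $t$ and $n$, the set
$$D_{t,n}=\{p_u:u\supsetneq t,\ [u]\subseteq O_n\}\cup\{r\in\mathbb P\cap N:r\perp p_t\}$$
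is dense in $\mathbb P\cap N$. Some condition below $p_s$ forces the generic filter to meet all these sets. In the resulting extension, we can recursively build $c\in[s]\cap\bigcap O_n$ with every $p_{c\restriction n}$ in the filter. Then $h_x(c)$ is the value of $\dot y$, so it lies in $E_x$. This contradiction proves the claim.

The map $h_x$ is coded by an element of $2^{\omega^{<\omega}}$. By Lemma 1(b), some $q\in\mathbb Q$ forces the claim for a code that is a fixed Borel function of $\dot x$. This defines $h$. For each $E\in\mathcal E$, the condition $q$ forces $\dot x$ into the Borel set
$$\{z:\forall^*c\ \ (z,h(z,c))\in E\}.$$
Apply Lemma 1(c) and Kuratowski–Ulam. ∎

### 2.3. The model

First force CH. Then iterate Cohen and Silver forcings with countable support for $\omega_2$ steps. Call the intermediate models $V_\alpha$ and the final model $W$. The iteration is $\aleph_2$-cc, each $V_\alpha$ satisfies CH, and no new reals appear at limits of uncountable cofinality. Each tail is again such an iteration, so $W$ is a strongly proper extension of every $V_{\alpha+1}$.

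Arrange that Cohen forcing, and $\mathbb S_g$ for each $g\in W$, is used at stationarily many stages of cofinality $\omega_1$. To do so, split these stages into $\aleph_2$ stationary sets. Reserve one for Cohen forcing and one for each pair $(\beta,\xi)\in\omega_2\times\omega_1$. On the latter, above $\beta$, use the $\xi$-th function $g$ of $V_\beta$.

In $W$, fix an isomorphism $\Phi:A/A_I\to B/B_J$ and put $\mathrm{Gr}=\{(a,b):\Phi[a]=[b]\}$. For all $\alpha$ of cofinality $\omega_1$ in some club, $V_\alpha$ contains the parameters and the set $\mathrm{Gr}\cap V_\alpha$, and
$$(H_{\omega_1}^{V_\alpha},\in,\mathrm{Gr}\cap V_\alpha)\prec(H_{\omega_1}^{W},\in,\mathrm{Gr}).$$
This is the usual reflection argument: close off under Skolem functions and under antichains deciding membership in $\mathrm{Gr}$. Call these stages *good*.

Let $G$ and $H$ be the compact unitary groups of $A$ and $B$. For $M\subseteq\mathbb N$ put
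$$\Gamma_M=\{(a,b)\in G\times H:[p_M](\Phi[a]-[b])=0\},\qquad \Gamma=\Gamma_{\mathbb N}.$$
Unitaries in the quotients lift to unitaries by coordinatewise polar decomposition. Hence $\Gamma$ projects onto both $G$ and $H$. At a good stage, a Borel code in $V_\alpha$ defines $\Gamma_M$ there if and only if it does so in $W$.

### 2.4. The proof

**Step 1.** *For every partition of $\mathbb N$ into finite intervals $\Lambda_j$, there is a union $M$ of infinitely many of them such that $\Gamma_M$ is Borel.*

Fix finite $2^{-n}$-dense sets $\Sigma_n\subseteq U(l(n))$ and a Borel rounding map $b\mapsto\bar b$ from $H$ to $\prod\Sigma_n$, with $\bar b\sim b$. Consider the Silver forcing whose $j$-th value ranges over $\prod_{n\in\Lambda_j}\Sigma_n$. Choose a good stage $\alpha$ at which it is used, with these data in $V_\alpha$.

The generic point $x$ lies in $H$. In $W$, choose $y$ with $(y,x)\in\Gamma$. In $V_\alpha$, choose for each $M$ an element $e_M\in A$ with $\Phi[e_M]=[p_M]$. For all $M\in V_\alpha$ and $(a_0,b)\in\Gamma\cap V_\alpha$, the pair $(x,y)$ satisfies the Borel condition
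$$p_Mx\sim p_Mb\ \Longrightarrow\ e_My\sim e_Ma_0.$$
Apply Lemma 2 to these conditions to obtain $q$ and $h$, and work in $V_\alpha$.

Let $M$ be the union of every second free interval of $q$. For $b\in H$ and $z\in[q]$, let $z^b$ be $z$ with its coordinates in $M$ replaced by those of $\bar b$. The map $z\mapsto z^b$ is continuous and open onto $[r]$ for a condition $r\le q$. Also $p_Mz^b\sim p_Mb$. Thus, whenever $(a_0,b)\in\Gamma$,
$$\forall^*(z,c)\in[q]\times\omega^\omega\qquad e_Mh(z^b,c)\sim e_Ma_0.$$
Now $(a,b)\in\Gamma_M$ exactly when $e_Ma\sim e_Ma_0$. Therefore
$$(a,b)\in\Gamma_M\iff\forall^*(z,c)\ \ e_Mh(z^b,c)\sim e_Ma.$$
So $\Gamma_M$ is Borel in $V_\alpha$, and hence in $W$.

**Step 2.** *$\Gamma$ is Borel.*

Choose a good stage $\alpha$ at which Cohen forcing is used, and regard its generic as a point $x\in G$. In $W$, choose $y$ with $(x,y)\in\Gamma$. This pair lies in every $\Gamma_M$. Apply Lemma 2 to those $\Gamma_M$ that are Borel in $V_\alpha$, and work in $V_\alpha$.

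Finitely many translates $t[q]$ cover $G$, where each $t$ equals $1$ in all but finitely many coordinates. Since $tz\sim z$, we can use these translates to extend $h$ to a Borel map $G\times\omega^\omega\to H$ such that
$$\forall^*(z,c)\ \ (z,h(z,c))\in\Gamma_M\qquad\text{whenever $\Gamma_M$ is Borel.}$$

Fix $(a,b)\in\Gamma$ and consider the Borel ideal
$$\{M:\ \forall^*(z,c)\ \ p_Mh(az,c)\sim p_M\,b\,h(z,c)\}.$$
It contains every $M$ for which $\Gamma_M$ is Borel, because $\Phi$ is multiplicative and $z\mapsto az$ preserves category. Step 1 holds in $V_\alpha$ by elementarity. By (M2), this ideal therefore contains $\mathbb N$. This proves the forward implication in
$$(a,b)\in\Gamma\iff\forall^*(z,c)\ \ h(az,c)\sim b\,h(z,c).$$
The converse holds because, for each $a$, the right side determines $b$ up to $\sim$. So $\Gamma$ is Borel in $V_\alpha$, and hence in $W$.

**Step 3 (ZFC).** *If $\Gamma$ is Borel, then $\Phi$ has a lifting as in Theorem A.*

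Fix a skeleton $F$. By singular value decomposition, every contraction in $A$ is the mean of two unitaries. Apply Jankov–von Neumann to the analytic relation $\frac12(\Gamma+\Gamma)$, restricted to $F$. We get a Baire-measurable lifting $f$ on $F$. Its restriction to some comeager set is continuous.

Take $s$ and an interval partition for this set from (M1). Let $p=p_M$, where $M$ is the union of the even intervals. Then
$$f'(a)=f\big(pa+(1-p)s\big)+f\big(ps+(1-p)a\big)-f(s)$$
is a continuous lifting on $F$. For general $a\in A$, put $m=\max(1,\|a\|)$ and round $a/m$ coordinatewise to the first nearest point, obtaining $a'\in F$. The map $a\mapsto mf'(a')$ is a Borel lifting extending $f'$. ∎

*Remark.* Ideals that omit some finite sets add nothing. The quotient then splits as a product of matrix algebras plus a quotient of the kind above. The latter has no minimal projections, by (M2). An isomorphism respects this splitting and acts coordinatewise, up to a bijection of indices, on the first summand.

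## 3. Proof of Theorem B

Following [KR], a Borel ideal $J$ has the *Fubini property* if every Borel map $\omega\mapsto S_\omega\in J$ on a standard probability space $(\Omega,\mu)$ satisfies
$$\lim_{n\to J}\mu\{\omega:n\in S_\omega\}=0.$$
Applying this to the sets $\{n:\|d_n(\omega)\|\ge\varepsilon\}$ gives
$$\lim_{n\to J}\int\|d_n(\omega)\|^2\,d\mu=0\quad\text{for every bounded Borel }d:\Omega\to B_J.\tag{$*$}$$

A *nonpathological analytic P-ideal* has the form $\mathrm{Exh}(\varphi)=\{S:\lim_m\varphi(S\setminus m)=0\}$, where $\varphi$ is a supremum of measures on $\mathbb N$.

Such an ideal has the Fubini property. Indeed, let $T=\{n:\mu\{\omega:n\in S_\omega\}\ge\varepsilon\}$ and fix $\eta>0$. For large $m$, the set $\Omega'=\{\omega:\varphi(S_\omega\setminus m)\le\eta\}$ has measure at least $1-\varepsilon/2$. Every measure $\nu\le\varphi$ then satisfies
$$\tfrac\varepsilon2\,\nu(T\setminus m)\le\int_{\Omega'}\nu(S_\omega\setminus m)\,d\mu\le\eta.$$
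Hence $T\in\mathrm{Exh}(\varphi)$.

Integrals over $G=U(A)$ refer to Haar measure. The next lemma is a version of Kazhdan's theorem [Ka], proved by the dilation method of [GH, DOT].

**Lemma 3.** Let $f:G\to U(l)$ be Borel, and suppose
$$\delta:=\Big(\iint\|f(uv)-f(u)f(v)\|^2\,du\,dv\Big)^{1/2}<\tfrac14.$$
There is a continuous representation $\rho:G\to U(l)$ with $\|\rho(u)-\int f(uv)f(v)^*\,dv\|\le16\delta$ for all $u$.

*Proof.* Let $\lambda$ be left translation on $L^2(G,\mathbb C^l)$. Define an isometry $V:\mathbb C^l\to L^2(G,\mathbb C^l)$ by $(V\xi)(v)=f(v)^*\xi$. A change of variable gives
$$V^*\lambda(u)V=\int f(uv)f(v)^*\,dv,\qquad\|\lambda(u)V-Vf(u)\|^2\le\int\|f(uv)-f(u)f(v)\|^2\,dv.$$
So $T=\int\lambda(u)VV^*\lambda(u)^*\,du$ commutes with $\lambda$ and is within $2\delta$ of the projection $VV^*$.

The spectral projection $P$ of $T$ for $(\frac12,1]$ is therefore within $4\delta<1$ of $VV^*$, and has rank $l$. Moreover $\|PV-V\|\le4\delta$. The polar part $V'$ of $PV$ is thus an isometry onto the range of $P$, with $\|V'-V\|\le8\delta$. Put $\rho(u)=V'^*\lambda(u)V'$. ∎

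**Lemma 4.** Let $\rho:G\to U(l)$ be a continuous representation with $\rho(-1)=-1$. Choose $t$ uniformly on the unit circle. Independently, choose a diagonal projection $e\in A$ whose diagonal entries are independent fair coin tosses. Put $u=1+(t-1)e$. If
$$\mathbb E\,\|(\rho(u)-1)(\rho(u)-t)\|^2<\tfrac14,$$
then $\rho$ extends to a \*-homomorphism $A\to M_l$ depending on finitely many coordinates.

*Proof.* Since $U(l)$ has no small subgroups, $\rho$ depends on finitely many coordinates. So assume $A$ is finite-dimensional.

On diagonal unitaries, $\rho$ is a direct sum of characters $\mathrm{diag}(t_i)\mapsto\prod t_i^{w_i}$, with $w_i\in\mathbb Z$. On such a summand, the operator in the hypothesis is $(t^m-1)(t^m-t)$, where $m=\sum w_ie_i$. If $m\notin\{0,1\}$, this is a nonzero Laurent polynomial with integer coefficients, so its $L^2$-norm is at least $1$. Hence $\Pr(m\notin\{0,1\})<\frac14$.

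If some $|w_i|\ge2$, or if two of the $w_i$ are nonzero, then varying at most two coins changes $m$ by at least $2$. That would give probability at least $\frac14$. A single nonzero entry $-1$ would give probability $\frac12$. Finally, $w=0$ contradicts $\rho(-1)=-1$. So each character is a coordinate $t_i$.

Let $L:A\to M_l$ be the complexified differential of $\rho$. We have shown that $L=\rho$ on diagonal unitaries. Since $L(vav^*)=\rho(v)L(a)\rho(v)^*$ for $v\in G$, it follows that $L=\rho$ on $G$. Unitaries span $A$, so $L$ is a \*-homomorphism. ∎

*Proof of Theorem B.* Suppose first that $J$ has the Fubini property. By coordinatewise polar decomposition, $\Phi$ has a Borel lifting $f=(f_n):G\to H$. By $(*)$, the defects $\delta_n$ of the maps $f_n$ tend to $0$ along $J$. Take $\rho_n$ from Lemma 3 when $\delta_n<\frac14$, and let $\rho_n$ be trivial otherwise.

For fixed $u$, we have $f(uv)f(v)^*\sim f(u)$ for all $v$. By $(*)$ and Lemma 3, $\rho=(\rho_n)$ therefore lifts $\Phi$ on $G$.

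Consequently $\rho(-1)\sim-1$, and $(\rho(u)-1)(\rho(u)-t)\sim0$ for all $u=1+(t-1)e$. Since $\rho_n(-1)^2=1$, another use of $(*)$ shows that Lemma 4 applies for all $n$ outside a set in $J$. For those $n$ let $\Psi_n$ be the resulting extension, and put $\Psi_n=0$ otherwise. Then $\Psi=(\Psi_n)$ is a \*-homomorphism, continuous in the product topology. It lifts $\Phi$ on $G$, and hence on $A$.

Suppose instead that $I$ has the Fubini property. By Step 3, $\Phi^{-1}$ has a Borel lifting, so it has a lifting $\Psi'$ as just constructed. For a Borel family $S_\omega\in J$,
$$\Psi'\Big(\int p_{S_\omega}\,d\mu\Big)=\int\Psi'(p_{S_\omega})\,d\mu\in A_I.$$
Thus $\int p_{S_\omega}\,d\mu\in B_J$. So $J$ also has the Fubini property, and the first case applies. ∎

## 4. Proof of Theorem C

### 4.1. A guessing game

Let $Q$ be a finite nonempty alphabet and $Z$ a finite set. Suppose that each $x\in Q^Z$ and $z\in Z$ is assigned a word $w_z(x)$ over $Q$. A tuple $x_1,\dots,x_K\in Q^Z$ *wins at $z$* if

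* the words $w_z(x_1),\dots,w_z(x_K)$ are all initial segments of the longest of them, and
* the letter $x_k(z)$ occurs in $w_z(x_k)$, for every $k$.

Call $(Z,w)$ a *$K$-scheme over $Q$* if all words have length at most $2^K$ and every $K$-tuple, with repetitions allowed, wins somewhere. The length bound does not depend on $Q$.

The list argument below extends the bipartite hat-guessing strategy of [BHKL].

**Lemma 5.** There is a $K$-scheme over $Q$ for every $K\ge1$ and every $Q$.

*Proof.* For $K=1$, use one point $z$ and the one-letter word $x(z)$. For $K\ge2$, take by induction $(K-1)$-schemes $(Y,v)$ over $Q$ and $(Y',v')$ over $Q^2$. Put
$$r=K|Q^Y|,\qquad T=K^{K+1},\qquad R=r^T.$$

Build sets $U_0\subseteq\dots\subseteq U_T=Z$ from disjoint blocks:

* $U_0$ consists of $Y$ and a copy $Y'_\iota$ of $Y'$ for each function $\iota:Q^Y\to\{1,\dots,R\}^2$.
* $U_t$ consists of $U_{t-1}$ and a copy $Y_\psi$ of $Y$ for each function $\psi:Q^{U_{t-1}}\to Q^Y\cup\{*\}$.

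Write $x^t=x|U_t$. We identify each copy with $Y$ or $Y'$.

*Lists.* Let $t\ge1$ and $x\in Q^{U_t}$. Call a $(K-1)$-element set $S\subseteq Q^{U_{t-1}}\setminus\{x^{t-1}\}$ *plausible for $x$* if there is no $\psi$ at level $t$ such that
$$\psi(x^{t-1})=*\qquad\text{and}\qquad\psi(s)=x|Y_\psi\ \text{ for all }s\in S.$$

There cannot be pairwise disjoint plausible sets $S_m$ indexed by all $m\in Q^Y$. Otherwise, let $\psi$ equal $m$ on $S_m$ and $*$ elsewhere. This $\psi$ shows that $S_m$ is not plausible for $m=x|Y_\psi$.

Let $L_t(x)$ consist of $x^{t-1}$ and the union of a maximal disjoint family of plausible sets. Then $|L_t(x)|\le r$, and $L_t(x)$ meets every plausible set.

For $x\in Q^Z$, let $L(x)\subseteq Q^{U_0}$ be the set of endpoints $u_0$ of chains with $u_T=x$ and $u_{t-1}\in L_t(u_t)$. It is nonempty and has at most $R$ elements. Enumerate it, with repetitions, as $L(x)_1,\dots,L(x)_R$.

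*Words.* Assign words to $x\in Q^Z$ as follows.

1. At $y\in Y$, use $v_y(x|Y)$.
2. At $y\in Y_\psi$ on level $t$, put $m=\psi(x^{t-1})$. If $m=*$, use the one-letter word $x(y)$. Otherwise use $m(y)$ followed by $v_y(x|Y_\psi)$.
3. At $y\in Y'_\iota$, put $(a,b)=\iota(x|Y)$. Restrict the pair $(L(x)_a,L(x)_b)$ to $Y'_\iota$, obtaining $\tilde x\in(Q^2)^{Y'}$. Use $v'_y(\tilde x)$, writing each pair as two letters.

All lengths are at most $2^K$.

*Verification.* Suppose $x_1,\dots,x_K$ wins nowhere. The restrictions $x_k|Y$ are distinct, since otherwise rule 1 gives a win.

For all $t\ge1$ and all $k$, the set $\{x_j^{t-1}:j\ne k\}$ is plausible for $x_k^t$. Indeed, suppose $\psi$ witnesses the contrary. At each $y\in Y_\psi$, the word of $x_k$ is the letter $x_k(y)$. For $j\ne k$, the word of $x_j$ is that letter followed by $v_y(x_j|Y_\psi)$. The $(K-1)$-scheme then gives a win.

So for each $t$ there is a map $\sigma_t$ of $\{1,\dots,K\}$ into itself, without fixed points, such that
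$$x^{t-1}_{\sigma_t(k)}\in L_t(x_k^t)\quad\text{for all }k.$$
Also $x_k^{t-1}\in L_t(x_k^t)$. Some map $\sigma$ occurs at least $K$ times among the $\sigma_t$. When descending through level $t$, we may either keep the index or apply $\sigma_t$. Therefore
$$x^0_{\sigma^m(k)}\in L(x_k)\qquad(0\le m\le K).$$

Choose distinct $i,j$ on one cycle of $\sigma$. Both $L(x_i)$ and $L(x_j)$ contain $x_i^0$ and $x_j^0$. Since the $x_k|Y$ are distinct, some $\iota$ selects the pair $(x_i^0,x_j^0)$ from both these lists, and selects $(x_k^0,x_k^0)$ from $L(x_k)$ for every other $k$.

On $Y'_\iota$ we then have $\tilde x_i=\tilde x_j$. So the $\tilde x_k$ win at some $y$ in the $(K-1)$-scheme $(Y',v')$. Each $x_k(y)$ is an entry of the pair $\tilde x_k(y)$. Hence $x_1,\dots,x_K$ wins at $y$, a contradiction. ∎

### 4.2. The isomorphism

For $K\ge1$ let $N_K=(K+1)2^{2^K}$, identified with $\{0,\dots,N_K-1\}$. Take a $K$-scheme $(Z_K,w)$ over $Q=\mathcal P(N_K)$. Put $X_K=Z_K\times N_K$, and let $\pi$ be the first projection. Identify a set $S\subseteq X_K$ with its sequence of sections $(S_z)\in Q^{Z_K}$.

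For a word $w$ over $Q$, define $C(w)\subseteq N_K$ recursively. Put $C(\emptyset)=N_K$. Let $C(w^\frown a)$ be the larger of $C(w)\cap a$ and $C(w)\setminus a$, taking the first in case of a tie. Then $C(w)$ is contained in or disjoint from each letter of $w$. Also $|C(w)|>K$ when $|w|\le2^K$. Define
$$f_K(S)=\{z\in Z_K:C(w_z(S))\subseteq S_z\}.$$

Call a subset of $X_K$ *basic* if it has the form $S\mathbin\triangle\pi^{-1}f_K(S)$ or is the graph of a function $Z_K\to N_K$.

*No $K$ basic sets cover $X_K$.* Indeed, any $S_1,\dots,S_K$ win at some $z$. Let $w$ be their longest word there. Then $C(w)\subseteq C(w_z(S_k))$, and the latter set is contained in or disjoint from $(S_k)_z$. So $\{z\}\times C(w)$ misses every $S_k\mathbin\triangle\pi^{-1}f_K(S_k)$. It has more than $K$ points, so $K$ graphs cannot cover it.

Let $\varphi_K(S)$ be the least number of basic sets covering $S$, divided by $K$. This is a submeasure on $X_K$, and $\varphi_K(X_K)>1$. On $X=\bigsqcup X_K$ and $Z=\bigsqcup Z_K$ define
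$$J=\{S\subseteq X:\lim_K\varphi_K(S\cap X_K)=0\},\qquad I=\{T\subseteq Z:\pi^{-1}T\in J\}.$$
With $\varphi(S)=\sup_K\varphi_K(S\cap X_K)$, these are $\mathrm{Exh}(\varphi)$ and $\mathrm{Exh}(\varphi\circ\pi^{-1})$. Both submeasures are lower semicontinuous, so both ideals are $F_{\sigma\delta}$ P-ideals. By construction:

(i) Every subset of $X$ equals some $\pi^{-1}T$ modulo $J$.

(ii) Every set meeting each fibre of $\pi$ in at most one point belongs to $J$.

(iii) No union of infinitely many $Z_K$ belongs to $I$.

The map $a\mapsto a\circ\pi$ induces an injective \*-homomorphism
$$\ell_\infty(Z)/\ell_\infty(Z)_I\longrightarrow\ell_\infty(X)/\ell_\infty(X)_J.$$
Its range is closed and, by (i), contains every $[1_S]$. So it is an isomorphism. Let $\Theta$ be its inverse.

### 4.3. There is no \*-homomorphism lifting

Suppose the \*-homomorphism $\Psi:\ell_\infty(X)\to\ell_\infty(Z)$ lifts $\Theta$. Each of its countably many coordinates is zero or is the limit along an ultrafilter on $X$.

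Write $X_D=\bigcup_{K\in D}X_K$, and similarly $Z_D$. As $D$ ranges over an uncountable almost disjoint family, each nonprincipal ultrafilter contains at most one $X_D$. So there is an infinite $D$ such that $X_D$ belongs to none of the nonprincipal coordinate ultrafilters. There is then a partial function $h:Z\to X_D$ with
$$\Psi(1_S)=1_{h^{-1}S}\qquad(S\subseteq X_D).$$
Put $g=\pi\circ h$. Since $\Theta[1_{\pi^{-1}T}]=[1_T]$, we have $T\setminus g^{-1}T\in I$ for every $T\subseteq Z_D$.

The graph of a partial function, with loops removed, is 3-colourable. So colour $Z_D$ with three colours such that $z$ and $g(z)$ have different colours whenever $g(z)$ is defined and differs from $z$. Taking $T$ to be each colour class shows that
$$T_0=\{z\in Z_D:g(z)=z\}$$
satisfies $Z_D\setminus T_0\in I$. By (iii), $T_0\notin I$.

But $S=h[T_0]$ belongs to $J$ by (ii). Hence $T_0\subseteq h^{-1}S\in I$, a contradiction.

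The same argument excludes a Boolean homomorphism lifting of the induced isomorphism $\mathcal P(X)/J\to\mathcal P(Z)/I$. That isomorphism has the continuous lifting $S\mapsto\bigcup_Kf_K(S\cap X_K)$. This refutes (RC2).

### 4.4. There is no continuous lifting on the unit ball

Suppose $f$ is such a lifting of $\Theta$. Write $N_z=N_K$ for $z\in Z_K$. For $t$ in the Hilbert cube $\prod_{z\in Z}[0,N_z]$, define
$$a_t(z,i)=\max(0,\min(1,t_z-i))\qquad((z,i)\in X).$$
This depends continuously on $t$. On each fibre, all but at most one of the values of $a_t$ lie in $\{0,1\}$. So $[a_t]$ is a projection by (ii).

Consider the continuous self-map of the cube whose $z$-th coordinate is
$$t_z+\tfrac12-\operatorname{Re}f(a_t)(z),\quad\text{truncated to }[0,N_z].$$
It has a fixed point $t$ by Schauder's theorem. Put $b=\operatorname{Re}f(a_t)$, so that $[b]=\Theta[a_t]$. Then $Z$ is covered by the three sets
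$$\{z:b(z)=\tfrac12\},\qquad\{z:t_z=0,\ b(z)>\tfrac12\},\qquad\{z:t_z=N_z,\ b(z)<\tfrac12\}.$$

The first belongs to $I$ because $[b]$ is a projection. If $T$ is the second, then $1_{\pi^{-1}T}\,a_t=0$. Hence $1_Tb\sim0$, and $T\in I$. The same argument with $1-a_t$ handles the third. Thus $Z\in I$, contradicting (iii).

Finally, give $X\sqcup Z$ the analytic P-ideal $J\oplus I$. The map $(a,b)\mapsto(\Theta^{-1}b,\Theta a)$ is an automorphism of the corresponding quotient of $\ell_\infty(X\sqcup Z)$. A lifting $\Psi$ of either kind would give a lifting $a\mapsto\Psi(a,0)|Z$ of $\Theta$ of the same kind. This proves Theorem C. ∎
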